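\documentclass{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\JF}{\mathrm{J}_{\mathrm{F}}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tr}{\intercal}
\newcommand{\ksmi}{\mathsf{SI}_k}
\newcommand{\est}{\widehat{\mathsf{SI}}_k^{m,n}}
\newcommand{\sti}{\mathrm{St}}
\newcommand{\Var}{\mathrm{Var}}

\title{The Monte Carlo Error of $k$-Sliced Mutual Information:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
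\maketitle

\begin{abstract}
The $k$-sliced mutual information ($k$-SMI) of two random vectors is the mean mutual information between their random $k$-dimensional projections. Goldfeld, Greenewald, Nuradha, and Reeves proved that averaging over $m$ projections estimates it with error $O\big(\sqrt{k(1/d_x+1/d_y)/m}\big)$, where $d_x,d_y$ are the ambient dimensions. Their proof rests on the HWI inequality of optimal transport and on concentration of measure on the rotation group. We give a short, self-contained proof that uses neither. Gibbs' inequality bounds the increase of a smoothed entropy under a small rotation, and we sum this bound along a random rotation path. The hypotheses are unchanged and all dimensions are treated at once. The conclusion is somewhat stronger: the constant drops from $21$ to $9$, and the largest eigenvalue of the Fisher information matrix is replaced by averages of its diagonal entries.
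\end{abstract}

\section{Introduction}

Mutual information (MI) is hard to estimate in high dimension. Slicing, proposed in \cite{GG21} for one-dimensional projections and extended in \cite{GGNR22}, replaces it by an average of low-dimensional MI terms. For $X\in\RR^{d_x}$, $Y\in\RR^{d_y}$, and $1\le k\le d_x\wedge d_y$, one sets
\[
\ksmi(X;Y):=\EE\big[i_{XY}(A,B)\big],\qquad i_{XY}(A,B):=\sI(A^\tr X;B^\tr Y),
\]
where $A$ and $B$ are independent, uniformly distributed matrices with $k$ orthonormal columns. In practice the expectation is computed by Monte Carlo (MC) sampling, so the number of projections needed is governed by the variance of $i_{XY}(A,B)$.

The main estimation result of \cite{GGNR22}, Theorem~1 there, shows that the MC error with $m$ projections is at most
\begin{equation}\label{eq:old}
21\sqrt{\|\JF\|_\op\big(\|\Sigma_x\|_\op\vee\|\Sigma_y\|_\op\big)}\,\sqrt{\frac{k(d_x+d_y)}{d_xd_y}}\;m^{-1/2}.
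\end{equation}
Here $\JF$ is the Fisher information matrix of $(X,Y)$, and $\Sigma_x,\Sigma_y$ are the covariance matrices of $X,Y$. To our knowledge, the original proof is the only one in the literature. It derives Wasserstein continuity of entropy from the HWI inequality \cite{OV00}, and deduces that projected entropies, and hence $i_{XY}$, are Lipschitz. It then applies concentration of measure on $\mathrm{SO}(d)$, a consequence of positive Ricci curvature \cite{GM83}, and joins the two projections by the Efron--Stein inequality. Dimensions $d\le2$ need a separate argument.

\subsection{Contributions}

We prove \eqref{eq:old} from two short lemmas. The first says that, once a little Gaussian noise is added, entropy lies below its tangent up to a quadratic error. It follows from Gibbs' inequality and the convexity of a log-Laplace transform. The second turns such a one-sided tangent bound into a variance bound. To prove it, we write a uniform rotation as $e^K$ and move from $R$ to the independent rotation $Re^K$ in small steps. The entries of $K$ above the diagonal are uncorrelated and have variance $O(1/d)$, which accounts for the decay with dimension. The quadratic errors vanish with the step size, so the noise level does not enter the result and the noise can be removed.

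No transport theory, curvature, or concentration theorem is used, and every estimate is proved in Appendix~\ref{app:proofs}. The ingredients have classical antecedents, which are credited in Remarks~\ref{rem:tangent} and~\ref{rem:path}. Our contribution is to combine them in this one-sided form.

\section{Background and Preliminaries}

\subsection{Notation and Definitions}

\paragraph{Notation.} We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_\op$ and $\|\cdot\|_\rF$ for the operator and Frobenius norms, and $\langle\cdot,\cdot\rangle$ for the Euclidean or Frobenius inner product. Also $t_+:=\max\{t,0\}$. The set of $d\times k$ matrices with orthonormal columns is $\sti(k,d)$. A subscript $u\in\{x,y\}$ selects a block of a vector or of a block-diagonal matrix. Thus $Z:=(X,Y)$ has blocks $Z_x=X$ and $Z_y=Y$. Let $\GG$ be the group of matrices $R_x\oplus R_y$ with $R_u\in\mathrm{SO}(d_u)$. Let $\mathfrak g$ be the space of skew-symmetric matrices $K_x\oplus K_y$ with the same block sizes. ``Uniform'' on $\GG$ refers to Haar measure.

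\paragraph{Information measures.} Logarithms are natural, $\sh$ is differential entropy, and $N$ is a standard Gaussian vector of the appropriate dimension, independent of everything else. As usual, $Z$ has \emph{finite Fisher information} if it has a density $f$ whose weak gradient is $f\rho$, where $\sJ:=\EE\|\rho(Z)\|^2<\infty$. Integration by parts then gives
\begin{equation}\label{eq:ibp}
\EE[\nabla\psi(Z)]=-\EE[\psi(Z)\rho(Z)]
\end{equation}
for smooth bounded $\psi$ with bounded gradient. If also $\EE\|Z\|^2<\infty$, we set
\[
\JF:=\EE\big[\rho(Z)\rho(Z)^\tr\big],\qquad \sJ_u:=\EE\|\rho_u(Z)\|^2,\qquad v_u:=\frac{\|\Sigma_u\|_\op\,\sJ_u}{d_u^2}.
\]
Since $\sJ_u$ is the trace of a diagonal block of $\JF$, we have $\sJ_u\le d_u\|\JF\|_\op$.

We use three textbook facts \cite{CT06,Posner75}.
\begin{enumerate}
\item[(F1)] Gibbs' inequality: $\sh(W)\le-\EE\log p(W)$ for any probability density $p$.
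\item[(F2)] If $S\in\RR^r$ is square-integrable and $\sigma>0$, then $\sh(S+\sigma N)$ lies between $\frac r2\log(2\pi e\sigma^2)$ and $\frac r2\log\big(2\pi e(\sigma^2+\EE\|S\|^2/r)\big)$.
\item[(F3)] $\sI(U+\sigma N_x;V+\sigma N_y)\to\sI(U;V)$ as $\sigma\downarrow0$. Indeed, data processing bounds the left side by $\sI(U;V)$, and MI is lower semicontinuous under weak convergence of the joint law.
\end{enumerate}

\subsection{Fluctuations of Projected Differential Entropy}

The first lemma is the only property of entropy increments that we need.

\begin{lemma}[Tangent bound]\label{lem:tangent}
Let $S,\Delta\in\RR^r$ be square-integrable and arbitrarily dependent, let $\sigma>0$, and let $p$ be the density of $W=S+\sigma N$. Then
\[
\sh(W+\Delta)-\sh(W)\le-\EE\langle\nabla\log p(W),\Delta\rangle+\frac{\EE\|\Delta\|^2}{2\sigma^2}.
\]
\end{lemma}

\begin{remark}[Comparison to \cite{PW16}]\label{rem:tangent}
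Comparing two entropies through a coupling and (F1) is the method of Polyanskiy and Wu \cite[Proposition~1]{PW16}. They bound the increment of $\log p$ in absolute value, whereas we keep its linear part. The semiconvexity of $\log p$ that allows this is well known; see, e.g., \cite{EL18}. For linear perturbations of $S$, the linear part is a form of the gradient computed by Palomar and Verd\'u \cite{PV06}.
\end{remark}

The second lemma is a Poincar\'e inequality whose hypothesis matches this one-sided bound.

\begin{lemma}[From tangents to variance]\label{lem:path}
Let $F:\GG\to\RR$ and $M_u:\GG\to\RR^{d_u\times d_u}$ be bounded and measurable. Suppose that, for some constant $c\ge0$,
\begin{equation}\label{eq:onesided}
F(Re^K)-F(R)\le\sum_u\langle M_u(R),K_u\rangle+c\|K\|_\op^2\qquad\text{for all }R\in\GG,\ K\in\mathfrak g.
\end{equation}
Then, for $R$ uniform on $\GG$, we have $\Var\big(F(R)\big)\le2\pi^2\sum_u\EE\|M_u(R)\|_\rF^2/d_u$.
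\end{lemma}

\begin{remark}[Origin of the argument]\label{rem:path}
A Poincar\'e constant of order $1/d$ on $\mathrm{SO}(d)$ is classical. Our proof adapts the Gaussian interpolation argument of Maurey and Pisier \cite{Pisier86}; see \cite{BV23} for extensions that exploit isotropy of the velocity. Translating along a path is likewise a standard way to prove Poincar\'e inequalities on Lie groups \cite{SC02}.
\end{remark}

Together the lemmas control the entropy of a random projection. Given integers $0\le k_u\le d_u$, not both zero, let $\Pi=\Pi_x\oplus\Pi_y$, where $\Pi_u$ keeps the first $k_u$ coordinates of $\RR^{d_u}$. For $\sigma>0$ define
\[
H_{k_x,k_y}(R):=\sh(\Pi RZ+\sigma N),\qquad R\in\GG.
\]

\begin{proposition}[Variance of projected entropy]\label{prop:entropy}
Let $Z$ have finite second moment and finite Fisher information, and let $R$ be uniform on $\GG$. For every $\sigma>0$,
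\[
\Var\big(H_{k_x,k_y}(R)\big)\le2\pi^2(k_xv_x+k_yv_y).
\]
\end{proposition}

The three statements are proved in Appendix~\ref{app:prelim}.

\section{Estimation of {\boldmath$k$}-SMI in High Dimensions}

We use the estimator of \cite{GG21,GGNR22}. The data are $n$ i.i.d.\ copies $(X_1,Y_1),\dots,(X_n,Y_n)$ of $(X,Y)$. Let $\hat\imath(A,B)$ be the output of a real-valued MI estimator applied to the projected data $(A^\tr X_l,B^\tr Y_l)_{l\le n}$. Independently of the data, draw i.i.d.\ uniform pairs $(A_j,B_j)\in\sti(k,d_x)\times\sti(k,d_y)$, and put
\[
\est:=\frac1m\sum_{j=1}^m\hat\imath(A_j,B_j).
\]
The hypothesis on the low-dimensional estimator is Assumption~1 of \cite{GGNR22}.

\begin{assumption}\label{ass:est}
There is $\delta_k(n)<\infty$ such that $\EE\big|\hat\imath(A,B)-i_{XY}(A,B)\big|\le\delta_k(n)$ for every fixed $(A,B)\in\sti(k,d_x)\times\sti(k,d_y)$.
\end{assumption}

\begin{theorem}[Error of the MC estimator]\label{thm:main}
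Let $1\le k\le d_x\wedge d_y$. Suppose that $(X,Y)$ has finite second moment and finite Fisher information, and that Assumption~\ref{ass:est} holds. Then
\begin{align}
\EE\Big|\ksmi(X;Y)-\est\Big|
&\le\sqrt8\,\pi\sqrt{\frac{k(v_x+v_y)}{m}}+\delta_k(n)\label{eq:main}\\
&\le9\sqrt{\|\JF\|_\op\big(\|\Sigma_x\|_\op\vee\|\Sigma_y\|_\op\big)}\sqrt{\frac{k(d_x+d_y)}{d_xd_y}}\;m^{-1/2}+\delta_k(n).\label{eq:cor}
\end{align}
\end{theorem}

Inequality \eqref{eq:cor} is Theorem~1 of \cite{GGNR22} with $9$ in place of $21$. For the proof (Appendix~\ref{app:main}), we apply Proposition~\ref{prop:entropy} to the three entropies that make up the noisy MI and let $\sigma\downarrow0$. The splitting into three entropies and the final reduction of the error to a variance are as in \cite{GGNR22}.

\begin{remark}[Comparison to \cite{GGNR22}]
The original proof compares entropies at two arbitrary projections, and HWI enters at that point. A variance bound needs only a comparison of nearby projections, and only from one side. One could instead seek to shorten the original proof through Y.~Wu's coupling proof of the Gaussian HWI inequality (see \cite[Section~2]{CF23}). That would bring in de Bruijn's identity and leave the concentration step in place. We do not recover the Wasserstein continuity lemma of \cite{GGNR22}, which is of separate interest.
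\end{remark}

\begin{remark}[Average versus worst-case Fisher information]
Lemma~\ref{lem:path} involves a mean squared slope rather than a Lipschitz constant, and the gain can be large. For $d\ge2$, let $X$ be Gaussian with covariance $\mathrm{diag}(1/d,1,\dots,1)$, and let $Y=X+N$. Then $\|\JF\|_\op\ge d+1$ and $\|\Sigma_y\|_\op=2$, so \eqref{eq:old} is at least $42\sqrt{k/m}$. On the other hand, $\sJ_x=3d-1$ and $\sJ_y=d$, so the MC term in \eqref{eq:main} is at most $9\sqrt{5k/(dm)}$.
\end{remark}

\section{Summary and Concluding Remarks}

The MC error bound for $k$-SMI follows from a tangent inequality for smoothed entropy and a telescoping sum along one random rotation. The same proof covers unequal projection dimensions, an extension proposed in \cite{GGNR22}: the quantity $k(v_x+v_y)$ in \eqref{eq:main} becomes $k_xv_x+k_yv_y$. We have not tried to optimize the constant.

\appendix

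\section{Proofs of Results in the Main Text}\label{app:proofs}

\subsection{Proofs for Section 2.2}\label{app:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:tangent}]
Up to an additive constant, $\log p(w)+\|w\|^2/(2\sigma^2)$ equals $\log\EE\exp\big(\langle w,S\rangle/\sigma^2-\|S\|^2/(2\sigma^2)\big)$. This function is smooth, and it is convex by H\"older's inequality. It therefore lies above its tangents, which means that
\[
-\log p(w+t)\le-\log p(w)-\langle\nabla\log p(w),t\rangle+\frac{\|t\|^2}{2\sigma^2}\qquad\text{for all }w,t\in\RR^r.
\]
Substitute $(w,t)=(W,\Delta)$, take expectations, and apply (F1) to $W+\Delta$. The entropies are finite by (F2), and $\nabla\log p(W)=-\EE[N\mid W]/\sigma$ is square-integrable.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:path}]
Let $Q$ be uniform on $\GG$ and independent of $R$. Almost surely $-1$ is not an eigenvalue of $Q$, since $\det(I+Q)$ is a nonzero analytic function on the connected group $\GG$. Hence $Q=e^K$ for a unique $K\in\mathfrak g$ with $\|K\|_\op<\pi$.

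The law of $Q$ is invariant under inversion and under conjugation by $\mathrm O(d_x)\times\mathrm O(d_y)$. By uniqueness, the law of $K$ is invariant under $K\mapsto-K$ and under the same conjugations. Changing the sign of one coordinate shows that distinct entries of $K$ above the diagonal are uncorrelated. Permuting coordinates shows that, when $d_u\ge2$, all off-diagonal entries of $K_u$ have the same variance, namely
\[
\frac{\EE\|K_u\|_\rF^2}{d_u(d_u-1)}\le\frac{\pi^2}{d_u-1}\le\frac{2\pi^2}{d_u}.
\]
(If $d_u=1$, then $K_u=0$.) Given $R$, the variable
\[
L:=\sum_u\langle M_u(R),K_u\rangle=\sum_u\sum_{a<b}\big(M_u(R)_{ab}-M_u(R)_{ba}\big)(K_u)_{ab}
\]
is symmetric. Using $(s-t)^2\le2s^2+2t^2$, we obtain
\begin{equation}\label{eq:L}
\EE[L_+^2]=\tfrac12\EE[L^2]\le2\pi^2\sum_u\frac{\EE\|M_u(R)\|_\rF^2}{d_u}.
\end{equation}

Now fix an integer $\ell\ge1$ and put $R^{(j)}:=Re^{jK/\ell}$. Given $K$, each $R^{(j)}$ is uniform, so $(R^{(j)},K)$ has the law of $(R,K)$. The endpoint $R^{(\ell)}=RQ$ is an independent copy of $R$. The triangle inequality and \eqref{eq:onesided} now give
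\begin{align*}
\sqrt{\Var\big(F(R)\big)}&=\big\|\big(F(R^{(\ell)})-F(R)\big)_+\big\|_{L^2}
\le\sum_{j=0}^{\ell-1}\big\|\big(F(R^{(j)}e^{K/\ell})-F(R^{(j)})\big)_+\big\|_{L^2}\\
&=\ell\,\big\|\big(F(Re^{K/\ell})-F(R)\big)_+\big\|_{L^2}\le\|L_+\|_{L^2}+\frac{c\pi^2}{\ell}.
\end{align*}
Let $\ell\to\infty$ and use \eqref{eq:L}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:entropy}]
By translation invariance we may assume $\EE Z=0$. Write $H=H_{k_x,k_y}$ and fix $R\in\GG$. The matrix $T:=\Pi R=T_x\oplus T_y$ has orthonormal rows. The vector $W:=TZ+\sigma N$ has density $p(w)=\EE\,\varphi(w-TZ)$, where $\varphi$ is the density of $\sigma N$. Applying \eqref{eq:ibp} to $\psi(z)=\varphi(w-Tz)$ and multiplying by $T$ gives $\nabla p(w)=\EE[\varphi(w-TZ)\,T\rho(Z)]$. This is the familiar score identity (cf.\ \cite{Rioul11})
\[
\xi:=\nabla\log p(W)=\EE[T\rho(Z)\mid W].
\]
By Jensen's inequality, $\EE\|\xi_u\|^2\le\EE\|T_u\rho_u(Z)\|^2\le\sJ_u$.

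For $K\in\mathfrak g$, apply Lemma~\ref{lem:tangent} with $S=TZ$ and $\Delta=T(e^K-I)Z$. Skew-symmetry implies $\|e^K-I\|_\op\le\|K\|_\op$ and $\|e^K-I-K\|_\op\le\frac12\|K\|_\op^2$. Therefore
\[
H(Re^K)-H(R)\le-\EE\langle\xi,TKZ\rangle+c\|K\|_\op^2,\qquad c:=\tfrac12\sqrt{\sJ\,\EE\|Z\|^2}+\frac{\EE\|Z\|^2}{2\sigma^2}.
\]
This is \eqref{eq:onesided} with $M_u(R):=-T_u^\tr\,\EE[\xi_uZ_u^\tr]$.

For a scalar $\eta\in L^2$, Cauchy--Schwarz gives
\[
\|\EE[\eta Z_u]\|^2=\sup_{\|\theta\|=1}\big(\EE[\eta\langle\theta,Z_u\rangle]\big)^2\le\|\Sigma_u\|_\op\,\EE[\eta^2].
\]
Summing over the coordinates $\eta$ of $\xi_u$, and recalling that $T_u^\tr$ is an isometry, we find
\[
\|M_u(R)\|_\rF^2\le\|\Sigma_u\|_\op\,\EE\|\xi_u\|^2\le\|\Sigma_u\|_\op\,\EE\|\Pi_uR_u\rho_u(Z)\|^2.
\]
In particular $M_u$ is bounded, and $H$ is bounded by (F2). Both are measurable, since $p$ and $\nabla p$ are jointly continuous in $(R,w)$. For uniform $R$ and a fixed vector $z$, the mean of $\|\Pi_uR_uz\|^2$ is $k_u\|z\|^2/d_u$. Thus $\|M_u(R)\|_\rF^2/d_u$ has mean at most $k_uv_u$, and Lemma~\ref{lem:path} finishes the proof.
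\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

Take $k_x=k_y=k$. For $R\in\GG$ and $\sigma\ge0$, set
\[
i_\sigma(R):=\sI\big(\Pi_xR_xX+\sigma N_x;\ \Pi_yR_yY+\sigma N_y\big).
\]
Let $R$ be uniform. Then $i_0(R)$ has the law of $i_{XY}(A,B)$ for uniform $(A,B)$. Indeed, $(\Pi_uR_u)^\tr$ is uniform on $\sti(k,d_u)$ if $k<d_u$, while if $k=d_u$ the projection is invertible and does not affect the MI.

For $\sigma>0$ we have $i_\sigma=(H_{k,0}+H_{0,k})-H_{k,k}$. The two terms in parentheses are independent, being functions of $R_x$ and $R_y$ respectively. By Proposition~\ref{prop:entropy}, their sum and $H_{k,k}(R)$ each have variance at most $2\pi^2k(v_x+v_y)$. Hence
\[
\Var\big(i_\sigma(R)\big)\le8\pi^2k(v_x+v_y).
\]
By (F3), $i_\sigma\to i_0$ pointwise, and $i_0$ is finite everywhere by Assumption~\ref{ass:est}. For an independent copy $R'$ of $R$, Fatou's lemma yields
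\[
\tfrac12\EE\big[(i_0(R)-i_0(R'))^2\big]\le\liminf_{\sigma\downarrow0}\Var\big(i_\sigma(R)\big)\le8\pi^2k(v_x+v_y).
\]
So $i_{XY}(A,B)$ is square-integrable, with variance at most $8\pi^2k(v_x+v_y)$.

Finally, by the triangle inequality,
\[
\EE\Big|\ksmi(X;Y)-\est\Big|\le\EE\bigg|\ksmi(X;Y)-\frac1m\sum_{j=1}^mi_{XY}(A_j,B_j)\bigg|+\frac1m\sum_{j=1}^m\EE\big|i_{XY}(A_j,B_j)-\hat\imath(A_j,B_j)\big|.
\]
The first term is at most $\sqrt{\Var(i_{XY}(A,B))/m}$. The second is at most $\delta_k(n)$, by conditioning on the projections and using Assumption~\ref{ass:est}. This proves \eqref{eq:main}. Inequality \eqref{eq:cor} follows from $v_u\le\|\JF\|_\op\|\Sigma_u\|_\op/d_u$ and $\sqrt8\,\pi<9$.\qed

\end{document}
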